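\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\reu}{\mathbb{R}^{n+1}_+}
\newcommand{\pom}{\partial\Omega}
\newcommand{\hm}{\omega}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\ttm}{\mathtt{m}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
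\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\med}{med}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[The Dirichlet Problem with supercritical drift terms]{The Dirichlet Problem for elliptic equations with supercritical drift terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L=L_0+\Bb\cdot\nabla$, where $L_0=-\dv A\nabla$ has bounded measurable coefficients, and let $\delta$ be the distance to the boundary. We show that solvability of the Dirichlet problem in some $L^p$ passes from $L_0$ to $L$ when $|\Bb|^2\delta\,dX$ is a Carleson measure, without the customary bound $|\Bb|\lesssim\delta^{-1}$. In $\re^3$, the Carleson condition alone is enough. In $\ree$, $n\geq3$, it suffices to add that $\delta|\Bb|$ has bounded $L^n$ averages on Whitney balls. The exponent $n$ is best possible, and the precise borderline is $L^n/\log L$. The domain need not satisfy any connectivity condition, and surface measure may be replaced by any doubling measure.
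\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, history, and statement of main results}\label{Sintro}

This paper concerns the Dirichlet problem $(D)_p$, with $L^p$ data, for the operator
\begin{equation}\label{Ldef}
Lu:=-\dv(A\nabla u)+\Bb\cdot\nabla u=:L_0u+\Bb\cdot\nabla u
\end{equation}
in an open set $\Omega\subset\ree$, $n\geq2$ (definitions are collected in Section \ref{Sdef}). The matrix $A$ is real, measurable and possibly non-symmetric, and for some $0<\lambda\le\Lambda<\infty$,
\begin{equation}\label{ellip}
\lambda|\xi|^2\leq A(X)\xi\cdot\xi\quad(\xi\in\ree,\ \text{a.e. }X\in\Omega),\qquad \|A\|_{L^\infty(\Omega)}\leq\Lambda .
\end{equation}
We suppose that the problem is solvable for $L_0$, and ask how rough $\Bb$ may be if it is to remain solvable for $L$. For $X\in\Omega$ and $1\leq q\leq\infty$, put
\begin{gather*}
\delta(X):=\dist(X,\pom),\qquad B_X:=B(X,\delta(X)/4),\qquad \Delta_X:=B(X,10\delta(X))\cap\pom,\\
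\Bb_q(X):=\Big(\fint_{B_X}|\Bb|^q\,dY\Big)^{1/q},
\end{gather*}
with the essential supremum when $q=\infty$. Consider the condition
\begin{equation}\label{Cq}
\sup_{x\in\pom,\ r>0}\ r^{-n}\iint_{\Omega\cap B(x,r)}\Bb_q(X)^2\,\delta(X)\,dX<\infty .
\end{equation}
Hofmann \cite[Theorem 1.7]{H} proved the following for 1-sided chord-arc domains: if \eqref{Cq} holds with $q=\infty$, and $(D)_{p_0}$ is solvable for $L_0$ for some $p_0<\infty$, then $(D)_p$ is solvable for $L$ for some $p<\infty$. His hypothesis includes the pointwise bound $|\Bb|\lesssim\delta^{-1}$. We shall remove this bound, and determine what must take its place.

Let $\ttm$ be a doubling measure on $\pom$. Our first assumption is the Carleson condition for $\Bb$ itself:
\begin{equation}\label{Carl}
\iint_{\Omega\cap B}|\Bb(Y)|^2\,\delta(Y)^{1-n}\,\ttm(\Delta_Y)\,dY\leq M_1\,\ttm(B\cap\pom)
\end{equation}
for all balls $B$ centered on $\pom$, of radius less than $1000\diam(\pom)$. When $\pom$ is Ahlfors--David regular and $\ttm$ is surface measure, this is the usual Carleson condition for $|\Bb|^2\delta\,dY$.

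If $n=2$, we assume nothing more. If $n\geq3$, we also suppose that for some $M_0\in[2,\infty)$,
\begin{equation}\label{local}
\sup_{X\in\Omega}\ \fint_{B_X}\Phi\big(\delta(X)|\Bb(Y)|\big)\,dY\leq\tau_0,\qquad\text{where}\quad
\Phi(t):=\frac{t^n}{\log t}\,1_{\{t>M_0\}} .
\end{equation}
Here $\tau_0=\tau_0(n,\lambda,\Lambda)>0$ is fixed in Section \ref{Sinterior}. Since $M_0$ is arbitrary, \eqref{local} does not require $\Bb$ to be small. For example, it follows from
\begin{equation}\label{Ln}
\sup_{X\in\Omega}\ \delta(X)\,\Bb_n(X)<\infty
\end{equation}
by taking $M_0$ large. The critical space for a drift in $\ree$ is $L^{n+1}$, so these conditions allow supercritical singularities throughout $\Omega$.

We call $\Omega$ an \emph{exterior set} if it is unbounded and $\pom$ is bounded. Here is our main theorem.

\begin{theorem}\label{Tmain}
Let $\Omega\subset\ree$, $n\geq2$, be an open set satisfying the uniform 2-fatness condition, and let $\ttm$ be a doubling measure on $\pom$. Suppose that $(D)_{p_0}$ is solvable for $L_0$, for some $p_0\in(1,\infty)$. Let $\Bb\in L^2_{loc}(\Omega)$ satisfy \eqref{Carl}, and also \eqref{local} if $n\geq3$. Then there is $s_0\in(1,\infty)$ such that $(D)_p$ is solvable for $L$ whenever $s:=p/p_0\in[s_0,\infty)$.

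If $\Omega$ is not an exterior set, then the solution with data $f$ satisfies
\begin{equation}\label{ptwise}
|u(X)|^s\leq C\int_{\pom}|f|^s\,d\hm_0^X,\qquad\text{a.e. }X\in\Omega,
\end{equation}
where $\hm_0$ is elliptic measure for $L_0$. If moreover $\Bb\in L^\infty_{loc}(\Omega)$, then $u$ is the only solution with $N_*u\in L^p(\ttm)$ and non-tangential limit $f$.
\end{theorem}

The number $s_0$ depends only on the \emph{allowable parameters}: $n,\lambda,\Lambda,M_0,M_1$, the fatness and doubling constants, $p_0$, and the constant in $(D)_{p_0}$. The other constants depend also on $p$. Every open set with Ahlfors--David regular boundary satisfies the fatness condition, so Theorem \ref{Tmain} contains Hofmann's theorem. Uniqueness can fail for unbounded drifts. Indeed, in the unit ball, $\Bb=(n+1)X/|X|^2$ satisfies our hypotheses, and $1-|X|^2$ solves $-\Delta u+\Bb\cdot\nabla u=0$.

If the Carleson constant is small, the loss in the exponent is small as well, however large $M_0$ may be.

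\begin{theorem}\label{Tsmall}
In Theorem \ref{Tmain}, suppose that $\Omega$ is not an exterior set, and let $p\in(p_0,\infty)$. There is $\eps_p>0$, depending only on $p$ and on the allowable parameters other than $M_1$, such that all the conclusions hold for this $p$ if $M_1\leq\eps_p$.
\end{theorem}

Our hypotheses on the local integrability of $\Bb$ are sharp.

\begin{theorem}\label{Tsharp}
Let $n\geq2$, $\Omega=\reu$ and $L_0=-\Delta$, and let $\ttm$ be Lebesgue measure. There is a drift $\Bb\in L^\infty(\reu)$ with the following properties.
\begin{enumerate}
\item Condition \eqref{Cq} holds for every $q<n$, and \eqref{Carl} holds if $n\geq3$. For any given $q<n$, the constants in these conditions can be made arbitrarily small.
\item Condition \eqref{local} holds with $M_0=2$ and with a dimensional constant in place of $\tau_0$.
\item Let $1<p<\infty$ and $0\leq f\in C_c(\re^n)$, $f\not\equiv0$. Then $Lu=0$ has no solution with $N_*u\in L^p$ and non-tangential limit $f$.
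\end{enumerate}
\end{theorem}

\begin{remark}\label{Riff}
It follows that \emph{Hofmann's theorem holds under \eqref{Cq} if and only if $q\geq n$}. Indeed, let $q\geq n$. Then \eqref{Cq} gives \eqref{Carl}, by H\"older's inequality and Fubini's theorem. It also gives \eqref{Ln}: cover $B_X$ by boundedly many balls $B'$ of radius $\delta(X)/100$ centered in $B_X$, and note that $B'\subset B_Y$ for each $Y\in B'$.

On a finer scale, let $n\geq3$, and let $\Psi(t)=t^n\psi(t)/\log(e+t)$, with $\psi\geq1$ non-decreasing. Given \eqref{Carl}, an arbitrary uniform bound for $\fint_{B_X}\Psi(\delta(X)|\Bb|)$ suffices in Theorem \ref{Tmain} \emph{if and only if $\psi$ is unbounded}. Finally, \eqref{Carl} suffices by itself when $n=2$, and for no larger $n$.
\end{remark}

We now describe earlier work. Drifts obeying a Carleson condition were treated in Lipschitz domains by Hofmann and Lewis \cite{HL} and by Kenig and Pipher \cite{KP}. The closest result to ours is due to Akman and Hofmann \cite{AH}. They extend \cite{H} to bounded 1-sided NTA domains satisfying the fatness condition, with a general doubling measure, and we have taken the formulation \eqref{Carl} from them. Their Theorem A assumes \eqref{Carl} for $\Bb_\infty$. Their Theorem B preserves the exponent $p_0$ when both $M_1$ and $\|\delta\Bb\|_\infty$ are small. In their setting, $(D)_{p_0}$ for $L_0$ self-improves to a smaller exponent by Gehring's lemma, so Theorem \ref{Tsmall} also gives $p=p_0$ there, with no pointwise bound. The papers \cite{H,AH} prove in addition that elliptic measure for $L$ is doubling, a question we do not consider.

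Locally unbounded drifts have been treated under structural assumptions. Mayboroda and Pacati \cite{MP} develop potential theory for form-bounded drifts, with conditions on $\dv\Bb$. In \cite{BHLMP}, $L^2$ boundary value problems in $\reu$ are solved for $t$-independent drifts that are small in $L^n(\re^n)$. Real drifts of the latter kind, of any size, satisfy \eqref{Carl} and \eqref{Ln}, but in general not the hypotheses of \cite{H,AH}.

Our proof does not use extrapolation of Carleson measures. Its main step is a weak Harnack inequality, at the Whitney scale, for bounded truncations of $\Bb$. For general drifts, Harnack's inequality is known in the critical space $L^{n+1}$; see \cite{NU,S}. Single-scale versions for supercritical \emph{divergence-free} drifts appear in \cite{IKR,AD}. The idea of gaining a dimension by selecting good spheres is due to Frehse and R\r{u}\v{z}i\v{c}ka and to Kontovourkis (see the account in \cite{AD}), and was also used by Bella and Sch\"affner \cite{BS}. There it controls boundary terms in energy estimates. We have no condition on $\dv\Bb$, and we instead prove an estimate of Hopf type at the minimum point of a supersolution on a good sphere. The passage to the boundary rests on the logarithmic substitution of Hopf and Moser. This yields an analytic counterpart of the entropy bound in Girsanov's theorem. The resulting estimate is then improved by a maximum principle argument, in the spirit of Bennewitz and Lewis \cite{BL}.

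\smallskip
\noindent{\bf Outline of the paper}.
Section \ref{Sdef} contains definitions and the classical facts that we use. In Section \ref{Sprelim} we compare medians of a supersolution at two scales, and in Section \ref{Sinterior} we deduce the interior estimates. Section \ref{Skey} contains two lemmas which bring in the Carleson condition. Theorems \ref{Tmain} and \ref{Tsmall} are proved in Section \ref{Sproof}, and Theorem \ref{Tsharp} in Section \ref{Ssharp}.

\section{Notation, terminology, and some known results}\label{Sdef}

\begin{list}{$\bullet$}{\leftmargin=0.4cm \itemsep=0.15cm}
\item Constants $c,C$, and those implicit in $\lesssim$ and $\approx$, depend only on the allowable parameters, unless we indicate otherwise.
\item A ball $B$ has radius $r_B$, and $\kappa B$ is its concentric dilate. We write $\Delta(x,r):=B(x,r)\cap\pom$, and $R_0:=\diam(\pom)\in(0,\infty]$. If $\Omega$ is not an exterior set, then $\delta\leq R_0$ in $\Omega$.
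\item For $X\in\Omega$, $\hat x$ denotes a point of $\pom$ with $|X-\hat x|=\delta(X)$.
\item A doubling measure is a Radon measure on $\pom$ with $0<\ttm(\Delta(x,2r))\leq C\,\ttm(\Delta(x,r))$ for all $x\in\pom$ and $r>0$.
\item A function $u\in W^{1,2}_{loc}$ is a \emph{supersolution} (of $L$, unless we say otherwise) if
\[
\iint\big(A\nabla u\cdot\nabla\zeta+\zeta\,\Bb\cdot\nabla u\big)\,dY\geq0\qquad\text{for all }0\leq\zeta\in C_0^\infty .
\]
Since $\Bb\in L^2_{loc}$, any bounded, compactly supported $0\le\zeta\in W^{1,2}$ may then be used. Subsolutions and solutions are defined similarly. For locally bounded $\Bb$, the minimum of two supersolutions is a supersolution.
\item If $v$ is continuous in a ball $B$, then $\med_Bv$ is the number $m$ such that $\{v\geq m\}$ and $\{v\leq m\}$ each occupy at least half of $B$. It is unique, by the intermediate value theorem. Hence it commutes with continuous monotone functions. Also, $|\med_Bv-c|\leq2\fint_B|v-c|$ for every constant $c$.
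\end{list}

\begin{definition}({\bf Uniform 2-fatness}).
The open set $\Omega$ satisfies this condition if
$\operatorname{cap}_2\big(\overline{B(x,r)}\setminus\Omega,\,B(x,2r)\big)\geq c\,r^{n-1}$ for all $x\in\pom$ and $0<r<R_0$.
\end{definition}

When $\Bb$ is bounded, we use the theory in \cite[Chapter 8]{GT}: the weak maximum principle and $W^{1,2}$ solvability in bounded open sets, continuity of solutions, and Harnack's inequality. In particular, if $v\geq0$ is a supersolution in $\frac34B$, and $r_B|\Bb|\leq1$ there, then
\begin{equation}\label{Moser}
\fint_{\frac14B}v\,dY\leq C(n,\lambda,\Lambda)\,\essinf_{\frac14B}v .
\end{equation}
In a bounded open set, $L_0$ has a Green function \cite{GW}, with
\begin{equation}\label{Green}
0\leq G(Y,Z)\leq C(n,\lambda,\Lambda)\,|Y-Z|^{1-n}.
\end{equation}
The function $G(\cdot,Z)$ is an $L_0$-solution away from $Z$ with zero boundary values, and $\iint G(\cdot,Z)F(Z)\,dZ$ is the $W_0^{1,2}$ solution of $L_0z=F$, for $F\in L^2$. The next lemma consists of Wiener's criterion and Maz'ya's boundary estimate; see \cite[Chapter 6]{HKM}.

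\begin{lemma}\label{Lfat}
Let $\Omega$ satisfy the uniform 2-fatness condition.
\begin{enumerate}
\item For any ball $B$, the Dirichlet problem for $L_0$ in $\Omega\cap B$, with continuous data, has a solution continuous up to the boundary. The same is true for $L$ if $\Bb$ is bounded and compactly supported in $\Omega\cap B$.
\item There is $c_1\in(0,1)$ with the following property. Let $x\in\pom$ and $0<r<200R_0$. If $0\leq w\leq1$ solves $L_0w=0$ in $\Omega\cap B(x,2r)$ and vanishes continuously on $\Delta(x,2r)$, then $w\leq1-c_1$ in $\Omega\cap B(x,r)$.
\end{enumerate}
\end{lemma}

If $\Omega$ is bounded, (2) is trivially true for all larger $r$ as well. Elliptic measure $\hm_0^X$ for $L_0$ is defined as usual, by exhaustion with the sets $\Omega\cap B$ if $\Omega$ is unbounded. It has mass at most $1$. We write
\[
\PP f(X):=\int_{\pom}f\,d\hm_0^X .
\]
For $f\in C_c(\pom)$, this is an $L_0$-solution in $C(\overline\Omega)$, equal to $f$ on $\pom$. Apply (2) to $1-\PP f$, where $1_{\Delta(\hat x,4\delta(X))}\leq f\leq1_{\Delta_X}$. This gives
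\begin{equation}\label{Bourgain}
\hm_0^X(\Delta_X)\geq c_1,\qquad\text{if }\delta(X)<100R_0 .
\end{equation}

\begin{definition}({\bf Non-tangential maximal function and limits}).
For $z\in\pom$, let $\Gamma(z):=\{Y\in\Omega:|z-Y|<10\delta(Y)\}$, so that $Y\in\Gamma(z)$ exactly when $z\in\Delta_Y$. Set
\[
N_*u(z):=\esssup_{\Gamma(z)}|u|,\qquad N_*^ru(z):=\esssup_{\Gamma(z)\cap B(z,10r)}|u|,
\]
with the value $0$ if the set is empty. We say that $u$ has non-tangential limit $f$ if $N_*^r(u-f(z))(z)\to0$ as $r\to0$, for $\ttm$-a.e.\ $z$.
\end{definition}

\begin{definition}({\bf The problem $(D)_p$}).
As usual, $(D)_{p_0}$ is solvable for $L_0$ if
\begin{equation}\label{Dp0}
\|N_*\PP f\|_{L^{p_0}(\ttm)}\leq C_0\|f\|_{L^{p_0}(\ttm)},\qquad f\in C_c(\pom).
\end{equation}
For $L$, the existence of solutions is part of the assertion. We say that $(D)_p$ is solvable for $L$ if there is a linear map $f\mapsto u_f$, defined on $L^p(\ttm)$, such that $Lu_f=0$ in $\Omega$, $u_f$ has non-tangential limit $f$, and $\|N_*u_f\|_{L^p(\ttm)}\leq C\|f\|_{L^p(\ttm)}$. For $f\in C_c(\pom)$ we also require that $|u_f|\leq\|f\|_\infty$, and that $u_f$ have essential limit $f(x)$ at every $x\in\pom$.
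\end{definition}

Since $|\PP f(X)|\leq N_*\PP f$ on $\Delta_X$, \eqref{Dp0} implies that $\hm_0^X\ll\ttm$, and that
\begin{equation}\label{RH}
|\PP f(X)|\leq C_0\,\ttm(\Delta_X)^{-1/p_0}\|f\|_{L^{p_0}(\ttm)},\qquad f\in L^{p_0}(\ttm).
\end{equation}
By density, $\PP f$ is an $L_0$-solution for every $f\in L^{p_0}(\ttm)$.

\section{Preliminaries}\label{Sprelim}

In this section, constants depend only on $n,\lambda,\Lambda$, unless we say otherwise. For a ball $B$, set
\[
a(B):=r_B\Big(\fint_B|\Bb|^2\,dY\Big)^{1/2}.
\]

\begin{lemma}\label{Llog}
Let $\Bb\in L^2(B)$, and let $v\geq0$ be a supersolution in $B$.
\begin{enumerate}
\item If $v\leq1$, then $r_B^2\fint_{\frac34B}|\nabla v|^2\lesssim1+a(B)^2$.
\item Let $v$ be continuous, and $0<\theta<1$. If $B',B''\subset\frac34B$ are balls of radius at least $\theta r_B/4$, then
\[
\med_{B'}v\leq e^{C_1(1+a(B))}\med_{B''}v,\qquad C_1=C_1(n,\lambda,\Lambda,\theta).
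\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $r_B=1$. Let $\eta>0$ and $w:=\log(v+\eta)$, and let $\zeta\in C_0^\infty(B)$ be a standard cut-off, equal to $1$ on $\frac34B$. Testing with $\zeta^2/(v+\eta)$ gives
\[
\lambda\iint\zeta^2|\nabla w|^2\leq\iint\big(2\Lambda\zeta|\nabla\zeta|+\zeta^2|\Bb|\big)|\nabla w| .
\]
Hence $\|\nabla w\|_{L^2(\frac34B)}\lesssim1+a(B)$. Taking $\eta=1$, we obtain (1). By Poincar\'e's inequality, $\med_{B'}w$ and $\med_{B''}w$ both differ from $\fint_{\frac34B}w$ by at most $C\theta^{-n-1}(1+a(B))$. Exponentiating and letting $\eta\to0$, we obtain (2).
\end{proof}

The constant in (2) can be made independent of $\theta$ if the drift is small outside a set of small capacity.

\begin{definition}\label{defgood}({\bf Good balls}).
A ball $B$ is \emph{$\eps$-good} if there is a Lipschitz function $\vp:B\to[0,1]$ such that
\[
\big(1+a(B)^2\big)\fint_B\Big(\vp^2+r_B^2|\nabla\vp|^2+r_B^2(1-\vp)^2|\Bb|^2\Big)\,dY\leq\eps^2 .
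\]
\end{definition}

\begin{lemma}\label{Lgood}
There is $c_0=c_0(n,\lambda,\Lambda)\in(0,\frac12]$ with the following property. For every $\theta\in(0,1)$ there is $\eps=\eps(n,\lambda,\Lambda,\theta)\in(0,1)$ such that, if $\Bb\in L^\infty(B)$, $B$ is $\eps$-good, and $v\geq0$ is a continuous supersolution in $B$, then
\[
\med_{\frac\theta4B}v\geq c_0\med_{\frac14B}v .
\]
\end{lemma}

\begin{proof}
We may assume that $r_B=1$ and $\med_{\frac14B}v=1$. Let $\vp$ be as in Definition \ref{defgood}. Set $w:=\min(v,1)$, which is a supersolution, and $\tilde w:=(1-\vp)w$. For $0\leq\zeta\in C_0^\infty(\frac34B)$,
\begin{align*}
\iint A\nabla\tilde w\cdot\nabla\zeta
&=\iint A\nabla w\cdot\nabla\big((1-\vp)\zeta\big)+\iint\zeta\,A\nabla w\cdot\nabla\vp-\iint wA\nabla\vp\cdot\nabla\zeta\\
&\geq\iint F\zeta-\iint wA\nabla\vp\cdot\nabla\zeta,
\end{align*}
where $F:=A\nabla w\cdot\nabla\vp-(1-\vp)\,\Bb\cdot\nabla w\in L^2(\frac34B)$. By Lemma \ref{Llog}(1), Cauchy--Schwarz, and the choice of $\vp$, we have $\|F\|_{L^1(\frac34B)}\lesssim\eps$.

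Let $z\in W_0^{1,2}(\frac34B)$ solve $L_0z=F+\dv(wA\nabla\vp)$. Using \eqref{Green} for the first term, and the energy estimate for the second, we find that $\|z\|_{L^1}\lesssim\eps$. Now $\tilde w-z$ is an $L_0$-supersolution in $\frac34B$, and it is non-negative by the maximum principle. Since $w=1$ on at least half of $\frac14B$, estimate \eqref{Moser} for $L_0$ gives
\[
\essinf_{\frac14B}(\tilde w-z)\gtrsim\fint_{\frac14B}\big(w-\vp-|z|\big)\geq\frac12-C\eps\geq\frac14,
\]
if $\eps$ is small. Thus $v\geq\tilde w\geq2c_0-|z|$ a.e.\ in $\frac14B$, for some $c_0\in(0,\frac12]$ independent of $\theta$. So $v\geq c_0$ in $\frac14B$, outside a set of measure at most $C\eps$. For $\eps$ small depending on $\theta$, that set occupies less than half of $\frac\theta4B$.
\end{proof}

\section{Interior estimates for supercritical drifts}\label{Sinterior}

\begin{proposition}\label{Pinterior}
There is $\tau_0=\tau_0(n,\lambda,\Lambda)>0$ such that the following holds. Let $B$ be a ball, let $\Bb\in L^\infty(B)$, and suppose that
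\begin{equation}\label{hypball}
a(B)\leq M\quad\text{if }n=2,\qquad\qquad\fint_B\Phi(r_B|\Bb|)\,dY\leq\tau_0\quad\text{if }n\geq3 .
\end{equation}
Then every continuous supersolution $u\geq0$ in $B$ satisfies
\begin{equation}\label{weakH}
\med_{\frac14B}u\leq C\inf_{\frac14B}u,
\end{equation}
and every continuous subsolution $u$ in $B$, with $0\leq u\leq1$, satisfies
\begin{equation}\label{locmax}
\sup_{\frac14B}u\leq C\Big(\fint_Bu\,dY\Big)^{1/(2n+3)} .
\end{equation}
The constant $C$ depends only on $n,\lambda,\Lambda$, and on $M$ (if $n=2$) or $M_0$ (if $n\geq3$). It does not depend on $\|\Bb\|_\infty$.
\end{proposition}

By scaling, we assume throughout this section that $B=B(0,1)$, and we set $\Bb=0$ outside $B$. Note that $a(B)\leq C$ also when $n\geq3$, since then $t^2\leq M_0^2+\Phi(t)$.

We fix some constants, depending only on $n,\lambda,\Lambda$. Let $c_0$ be as in Lemma \ref{Lgood}, and put $\theta:=c_0^4\leq1/16$. For this $\theta$, let $C_1$ and $\eps$ be as in Lemmas \ref{Llog} and \ref{Lgood}. Define $\tau>0$ by $e^{C_1\tau}=\theta^{-1/2}$. For $|X|<1/2$ and $k\geq0$, set
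\[
h_k:=\frac{\theta^k}4,\qquad B_k=B_k(X):=B(X,h_k),\qquad
\ell_k(X):=\begin{cases}0&\text{if $B_k$ is $\eps$-good},\\ 1+a(B_k)&\text{otherwise.}\end{cases}
\]
The next lemma says that on many spheres, \emph{every} point has only a small proportion of bad scales.

\begin{lemma}\label{Lspheres}
Assume \eqref{hypball}, with $\tau_0=\tau_0(n,\lambda,\Lambda)$ small enough. Then there is a set $\RR\subset(\frac14,\frac12)$, with $|\RR|\geq\frac18$, such that
\begin{equation}\label{fewbad}
\sum_{i=0}^k\ell_i(X)\leq C+\tau k,\qquad\text{whenever }|X|\in\RR\text{ and }k\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma(r,h):=\{Y:\big||Y|-r\big|<h\}$. Then $B(X,h)\subset\Sigma(|X|,h)$. By Fubini's theorem, for any finite measure $\nu$,
\begin{equation}\label{shell}
\int_0^1h^{-1}\nu\big(\Sigma(r,h)\big)\,dr\leq2\,\nu(\ree).
\end{equation}

\noindent{\bf Case 1}: $n\geq3$. Set
\[
f_k(r):=h_k^{1-n}\iint_{\Sigma(r,h_k)}|\Bb|^2\,1_{\{|\Bb|>\eps\theta^{-k}\}}\,dY .
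\]
Then $a(B_k)^2\leq\eps^2/16+C(n)f_k(|X|)$. If $a(B_k)\leq\eps/2$, then $B_k$ is $\eps$-good, with $\vp=0$. Otherwise, $1+a(B_k)\lesssim_\eps a(B_k)^2\lesssim f_k(|X|)$. In either case,
\[
\ell_k(X)\leq C_2f_k(|X|),\qquad C_2=C_2(n,\lambda,\Lambda).
\]
Let $k_0\geq1$ be the least integer with $\eps\theta^{-k_0}\geq M_0$. We claim that for $t\geq0$,
\begin{equation}\label{logsum}
\sum_{k\geq k_0}\frac{h_k^{2-n}}k\,t^2\,1_{\{t>\eps\theta^{-k}\}}\leq C(n,\lambda,\Lambda)\,\Phi(t).
\end{equation}
Suppose that the sum is not zero, so that $t>M_0$. Let $j$ be the largest index with $t>\eps\theta^{-j}$. Since $n\geq3$ and $\theta\leq1/16$, each non-zero term is at least twice its predecessor, so the sum is at most $2t^2h_j^{2-n}/j$. Moreover $h_j^{-1}\leq4t/\eps$, and $t\leq\theta^{-j-1}\leq\theta^{-2j}$, so that $1/j\lesssim1/\log t$. This proves \eqref{logsum}.

By \eqref{shell}, \eqref{logsum} and \eqref{hypball},
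\[
\int_0^1\sum_{k\geq k_0}\frac{f_k(r)}k\,dr\leq C(n,\lambda,\Lambda)\,\tau_0 .
\]
Let $\RR$ be the set of $r\in(\frac14,\frac12)$ with $C_2\sum_{k\geq k_0}f_k(r)/k\leq\tau$. We now fix $\tau_0$ so small that $|\RR|\geq\frac18$, by Chebyshev's inequality. For $|X|\in\RR$, we have $\sum_{k_0\leq i\leq k}\ell_i(X)\leq\tau k$. The terms with $i<k_0$ contribute at most $C$, since $a(B)\leq C$.

\smallskip
\noindent{\bf Case 2}: $n=2$. The argument is a quantitative form of the classical fact that sets of finite length in $\re^3$ are polar. Let $d\mu:=|\Bb|^2dY$. Apply the weak type $(1,1)$ maximal inequality to the image of $\mu$ under $Y\mapsto|Y|$. We obtain a set $\RR'\subset(\frac14,\frac12)$, with $|\RR'|\geq\frac3{16}$, such that $\mu(\Sigma(r,h))\leq Ch$ for all $r\in\RR'$ and $h>0$. For $|X|\in\RR'$ and all $k$, we therefore have
\begin{equation}\label{linear}
\mu(3B_k)\leq Ch_k,\qquad a(B_k)\leq C .
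\end{equation}
Let $K>1$ be a constant to be chosen, and define
\[
U_k(Y):=\int_{B(Y,2h_k)}\frac{d\mu(Z)}{|Y-Z|},\qquad V(Y):=\int_{3B_k}\frac{d\mu(Z)}{|Y-Z|},\qquad\vp:=\min(V/K,1).
\]
The function $\vp$ is Lipschitz, because $\Bb$ is bounded. Since $-\Delta V=4\pi\,1_{3B_k}\mu$, \eqref{linear} gives
\[
\iint_{\re^3}|\nabla\vp|^2=\frac1K\iint_{\re^3}\nabla V\cdot\nabla\vp=\frac{4\pi}K\int_{3B_k}\vp\,d\mu\leq\frac{Ch_k}K,\qquad
\fint_{B_k}\vp^2\leq\frac1K\fint_{B_k}V\leq\frac CK .
\]
In $B_k$ we have $V\geq U_k$, so $\vp=1$ on $B_k\cap\{U_k>K\}$. The left side of the inequality in Definition \ref{defgood}, for the ball $B_k$, is thus at most
\[
CK^{-1}+Ch_k^{-1}\mu\big(B_k\cap\{U_k\leq K\}\big).
\]
Fix $K$ so that the first term is at most $\eps^2/2$. Then there is $\eta>0$ such that, if $B_k$ is not $\eps$-good, $\mu(B_k\cap\{U_k\leq K\})\geq\eta h_k$. Since $B_k\subset B(Y,2h_k)$ for $Y\in B_k$, it follows in that case that $\mu(B_k\cap E_k)\geq\eta h_k$, where
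\[
E_k:=\big\{Y:\ U_k(Y)\leq K,\ \ \mu(B(Y,2h_k))\geq\eta h_k\big\}.
\]
The sets $E_k$ do not depend on $X$. By \eqref{linear}, we conclude that
\[
\sum_{k\geq0}\ell_k(X)\leq Cg(|X|)\quad\text{for }|X|\in\RR',\qquad g(r):=\sum_{k\geq0}h_k^{-1}\mu\big(E_k\cap\Sigma(r,h_k)\big).
\]
The sets $E_k$ have bounded overlap. Indeed, if $j$ is the first index with $Y\in E_j$, then
\[
\eta\sum_k1_{E_k}(Y)\leq\sum_{k\geq j}\frac{\mu(B(Y,2h_k))}{h_k}\leq4U_j(Y)\leq4K .
\]
Hence $\int_0^1g\,dr\leq C$, by \eqref{shell}. Removing from $\RR'$ a set of measure at most $\frac1{16}$, we obtain a set $\RR$ on which $g\leq C$. Then \eqref{fewbad} holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pinterior}]
Let $u\geq0$ be a continuous supersolution in $B$, and let $m_0:=\inf_{\frac14B}u$.

\smallskip
\noindent{\bf Claim}. If $m_0>0$, there is a point $X$, with $|X|<\frac12$, such that
\begin{equation}\label{claim}
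\med_{\frac14B_j(X)}u\leq\big(1+C\theta^{j/2}\big)\,m_0,\qquad\text{for all }j\geq0 .
\end{equation}

The function $m(r):=\min_{|Y|\leq r}u(Y)$ is continuous and non-increasing, and its variation on $[\frac14,\frac34]$ is at most $m_0$. Since $|\RR|\geq\frac18$, the weak type $(1,1)$ inequality for the measure $-dm$ provides $r\in\RR$ such that
\[
m(r)-m(r+h)\leq C'm_0h,\qquad0<h\leq\tfrac14,
\]
where $C'$ is an absolute constant. By the minimum principle, there is $X$ with $|X|=r$ and $u(X)=m(r)\leq m_0$. The supersolution $v:=(u-u(X))/(C'm_0)$ then satisfies
\[
v(X)=0,\qquad v(Y)\geq-|Y-X|\quad\text{in }B_0(X).
\]
In particular, $v+h_k\geq0$ in $B_k$. Set $g_k:=\med_{\frac14B_k}v$. Apply Lemma \ref{Lgood} to $v+h_k$ if $B_k$ is $\eps$-good, and Lemma \ref{Llog}(2) if it is not. This gives
\[
g_k\leq g_k+h_k\leq q_k\,(g_{k+1}+h_k),\qquad q_k:=c_0^{-1}e^{C_1\ell_k(X)} .
\]
Fix $j\geq0$, and let $Q_k:=q_jq_{j+1}\cdots q_k$. By iteration, for $N\geq j$,
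\begin{equation}\label{iterate}
g_j\leq\sum_{k=j}^NQ_kh_k+Q_N\,g_{N+1}.
\end{equation}
By \eqref{fewbad} and our choice of $\theta$ and $\tau$, we have $Q_k\leq C\theta^{-(k-j)/4}\theta^{-k/2}$. Therefore
\[
Q_kh_k\leq C\,\theta^{j/2}\,\theta^{(k-j)/4}.
\]
If $N$ is so large that $h_{N+1}\|\Bb\|_\infty\leq1$, we may apply \eqref{Moser} to $v+h_{N+1}$ in $B_{N+1}$. Since $v(X)=0$, this gives $g_{N+1}\leq Ch_{N+1}$. The last term in \eqref{iterate} is then at most $CQ_Nh_N$, which tends to $0$. Letting $N\to\infty$, we obtain $g_j\leq C\theta^{j/2}$, and the claim follows.

\smallskip
To prove \eqref{weakH}, we may assume that $m_0>0$, by adding a small constant to $u$. We then combine the case $j=0$ of \eqref{claim} with Lemma \ref{Llog}(2), applied in $B$ with $B'=\frac14B$ and $B''=\frac14B_0(X)$.

Now let $0\leq u\leq1$ be a continuous subsolution, with $I:=\fint_Bu>0$. The claim, applied to $2-u$, gives
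\[
\sup_{\frac14B}u\leq\med_{\frac14B_j(X)}u+C\theta^{j/2}\leq C\theta^{-j(n+1)}I+C\theta^{j/2}.
\]
Choosing $j\geq0$ with $\theta^j\approx I^{2/(2n+3)}$, we obtain \eqref{locmax}.
\end{proof}

\section{Two key lemmas}\label{Skey}

In this section we assume the hypotheses of Theorem \ref{Tmain}, and also, qualitatively, that $\Bb\in L^\infty_{loc}(\Omega)$. We fix $X\in\Omega$ with $\delta(X)\leq2R_0$, and a number $R\geq8$. If $\Omega$ is an exterior set, we allow only $R=8$. Set
\[
\Omega':=\Omega\cap B\big(\hat x,R\,\delta(X)\big).
\]
In all cases, $\delta\leq16R_0$ in $\Omega'$.

Proposition \ref{Pinterior} applies in $B_X$. For $n\geq3$, this follows from \eqref{local}, since $\Phi$ is non-decreasing. For $n=2$, note that $\Delta(\hat x,2\delta(X))\subset\Delta_Y$ for $Y\in B_X$. Thus \eqref{Carl}, for the ball $B(\hat x,2\delta(X))$, gives $a(B_X)^2\lesssim M_1$.

Let $G$ be the Green function for $L_0$ in $\Omega'$, and set
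\[
W(Y):=\frac1{4\lambda}\iint_{\Omega'}G(Y,Z)\,|\Bb(Z)|^2\,dZ .
\]
Our hypotheses give no pointwise bound for $W$, but they do control its average.

\begin{lemma}\label{Lpot}
We have $\fint_{B_X}W\,dY\leq C_RM_1$, where $C_R$ does not depend on $M_1$.
\end{lemma}

\begin{proof}
Let $Z\in\Omega'$. We first recall the standard estimate
\begin{equation}\label{CFMS}
G(Y,Z)\lesssim\delta(Z)^{1-n}\,\hm_0^Y(\Delta_Z),\qquad Y\in\Omega'\setminus B_Z .
\end{equation}
It holds on $\Omega'\cap\partial B_Z$ by \eqref{Green}, \eqref{Bourgain} and Harnack's inequality, and then in general by the maximum principle. We deduce that
\begin{equation}\label{Gavg}
\fint_{B_X}G(Y,Z)\,dY\lesssim\delta(Z)^{1-n}\,\hm_0^X(\Delta_Z).
\end{equation}
Indeed, if $|Z-X|\geq\frac34\delta(X)$, then $|Y-Z|\geq\frac23|Z-X|\geq\frac27\delta(Z)$ for $Y\in B_X$, and we use \eqref{CFMS} and Harnack's inequality. Otherwise $\delta(Z)\approx\delta(X)$ and $\hm_0^X(\Delta_Z)\gtrsim1$, and we use \eqref{Green}.

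Let $d\mu:=|\Bb(Z)|^2\delta(Z)^{1-n}\ttm(\Delta_Z)\,dZ$, and for $t>0$ let
\[
E_t:=\{Z\in\Omega':\ \hm_0^X(\Delta_Z)>t\,\ttm(\Delta_Z)\}.
\]
By \eqref{Gavg}, $\fint_{B_X}W\lesssim\int_0^\infty\mu(E_t)\,dt$. By Vitali's lemma, there are disjoint balls $B(Z_i,10\delta(Z_i))$, with $Z_i\in E_t$, such that the balls $B(\hat z_i,51\delta(Z_i))$ cover $E_t$. Let $F:=\bigcup_i\Delta_{Z_i}$, a disjoint union contained in $\Delta(\hat x,11R\,\delta(X))$. By \eqref{Carl} and doubling,
\[
\mu(E_t)\lesssim M_1\ttm(F),\qquad\ttm(F)\leq C_R\,\ttm(\Delta_X).
\]
By \eqref{RH}, we also have $t\,\ttm(F)\leq\hm_0^X(F)\leq C_0\big(\ttm(F)/\ttm(\Delta_X)\big)^{1/p_0}$. Therefore, with $p_0'=p_0/(p_0-1)>1$,
\[
\mu(E_t)\leq C_RM_1\,\ttm(\Delta_X)\min\Big(1,\big(t\,\ttm(\Delta_X)\big)^{-p_0'}\Big).
\]
Integration in $t$ completes the proof.
\end{proof}

\begin{lemma}\label{Lkey}
There are $\beta_0,\gamma\in(0,1)$ with the following property. Let $u\geq0$ be a continuous subsolution of $L$ in $\Omega'$, let $v\geq0$ solve $L_0v=0$ in $\Omega'$, and set $D:=\{Y\in\Omega':v(Y)<1\}$. Suppose that $0<\beta\leq\beta_0$, and that
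\begin{equation}\label{keyhyp}
v(X)\leq\beta,\qquad u\leq1\ \text{ in }D,\qquad\limsup_{D\ni Y\to y}u(Y)\leq\beta\ \text{ for all }y\in\partial D\cap\pom .
\end{equation}
\begin{enumerate}
\item If $R=8$, then $u(X)\leq1-\gamma$.
\item If $\Omega$ is not an exterior set and $M_1\leq1$, then
\[
u(X)\leq C_3\big(\beta+R^{-\alpha}\big)+C_RM_1^{1/(2n+3)} .
\]
\end{enumerate}
The constants $\beta_0$, $C_3$, $C_R$ and $\alpha>0$ do not depend on $M_1$ or $\beta$, and only $C_R$ depends on $R$.
\end{lemma}

\begin{proof}
Let $v_1$ be the $L_0$-solution in $\Omega'$ with boundary data $\big(2|Y-\hat x|/(R\,\delta(X))-1\big)^+$. Then $0\leq v_1\leq1$, and $v_1$ vanishes on $\Delta(\hat x,R\,\delta(X)/2)$. By Lemma \ref{Lfat}(2), and by its iterates,
\[
v_1\leq1-c_1\qquad\text{and}\qquad v_1\leq CR^{-\alpha}\qquad\text{in }B_X .
\]
Set $\psi:=\beta+v+v_1$. By Harnack's inequality, $v\leq C\beta$ in $B_X$. We may thus fix $\beta_0$ so that
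\begin{equation}\label{psibound}
B_X\subset D,\qquad\sup_{B_X}\psi\leq\min\Big(1-\frac{c_1}2,\ C(\beta+R^{-\alpha})\Big).
\end{equation}
At each point of $\partial D$, the upper limit of $u-\psi$ from within $D$ is non-positive. On $\pom$, this follows from \eqref{keyhyp}. At any other point of $\partial D$, either $v$ or $v_1$ tends to $1$.

Let $\kappa\in(0,1)$, and set $b:=-\log(1-\kappa)$ and $w:=-\log(1-\kappa u)$ in $D$. We claim that
\begin{equation}\label{logcomp}
w\leq b\,\psi+W\qquad\text{a.e. in }D .
\end{equation}
Let $0\leq\zeta\in W^{1,2}$ be bounded and compactly supported in $D$. Testing $Lu\leq0$ with $\kappa\zeta/(1-\kappa u)$, we obtain
\begin{equation}\label{wsub}
\iint A\nabla w\cdot\nabla\zeta\leq-\iint\zeta\,\big(A\nabla w\cdot\nabla w+\Bb\cdot\nabla w\big)\leq\frac1{4\lambda}\iint\zeta\,|\Bb|^2 .
\end{equation}
By convexity, $w\leq bu$. Hence, for $\eta>0$, the open set $U:=\{Y\in D:w>b\psi+\eta\}$ has compact closure in $D$. Let $W_U\in W_0^{1,2}(\Omega')$ solve $L_0W_U=(4\lambda)^{-1}|\Bb|^21_U$, so that $0\leq W_U\leq W$. The function $\zeta:=(w-b\psi-\eta-W_U)^+$ vanishes outside $U$, and is admissible in \eqref{wsub}. Since $L_0\psi=0$,
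\[
\iint A\nabla\zeta\cdot\nabla\zeta=\iint A\nabla(w-b\psi-W_U)\cdot\nabla\zeta\leq\frac1{4\lambda}\iint\zeta\,|\Bb|^2(1-1_U)=0 .
\]
Thus $\zeta=0$. Letting $\eta\to0$, we obtain \eqref{logcomp}.

\smallskip
\noindent\emph{Proof of} (1). By Lemma \ref{Lpot}, there is $K\lesssim1$ such that $W\leq K$ on more than half of $\frac14B_X$. Define $\rho\in(0,1)$ by $\rho^{-c_1/2}=2e^K$, and take $\kappa=1-\rho$. By \eqref{psibound} and \eqref{logcomp}, at a.e.\ point of $B_X$ where $W\leq K$ we have
\[
1-u+\rho\geq1-\kappa u\geq\rho^{1-c_1/2}e^{-K}=2\rho .
\]
So $\med_{\frac14B_X}(1-u)\geq\rho$. Since $1-u$ is a non-negative supersolution in $B_X$, \eqref{weakH} gives $1-u(X)\gtrsim\rho$.

\smallskip
\noindent\emph{Proof of} (2). Take $\kappa=1/2$. Then $u\leq2w\leq2\psi+2W$ a.e.\ in $B_X$. The subsolution $(u-2\sup_{B_X}\psi)^+$ is therefore at most $\min(1,2W)$ there. We apply \eqref{locmax} to it, and conclude by Lemma \ref{Lpot} and \eqref{psibound}.
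\end{proof}

\section{Proof of Theorems \ref{Tmain} and \ref{Tsmall}: the comparison argument}\label{Sproof}

We treat the two theorems together. In each case, we choose $\beta$, $R$ and $\vartheta$ so that, in the setting of Lemma \ref{Lkey},
\begin{equation}\label{choice}
\text{\eqref{keyhyp} implies }u(X)\leq\vartheta,\qquad\text{and}\qquad\vartheta^s\leq\beta/4 .
\end{equation}
For Theorem \ref{Tmain}, take $\beta=\beta_0$, $R=8$ and $\vartheta=1-\gamma$, and choose $s_0>1$ with $\vartheta^{s_0}\leq\beta_0/4$.

For Theorem \ref{Tsmall}, the number $s=p/p_0>1$ is given. We take $\vartheta=3C_3\beta$, with $\beta\le\beta_0$ so small that $\vartheta^s\leq\beta/4$. We then choose $R\geq8$ with $R^{-\alpha}\leq\beta$, and finally $\eps_p\leq1$ with $C_R\,\eps_p^{1/(2n+3)}\leq C_3\beta$.

From now on, constants may depend on $s$.

\begin{lemma}\label{Lcomp}
Let $\Bb\in L^\infty_{loc}(\Omega)$. Let $u\geq0$ be a continuous subsolution of $L$ in $\Omega$, and let $v>0$ solve $L_0v=0$ in $\Omega$. Suppose that $S:=\sup_\Omega u^s/v$ is finite, that $u^s/v$ has upper limit at most $1$ at each point of $\pom$, and that
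\begin{equation}\label{near}
S\leq2\sup\big\{u(X)^s/v(X):\ \delta(X)\leq2R_0\big\}.
\end{equation}
Then $S\leq\beta^{-s}$.
\end{lemma}

Condition \eqref{near} is automatic unless $\Omega$ is an exterior set.

\begin{proof}
Suppose that $S>\beta^{-s}$. Fix $X$ with $\delta(X)\leq2R_0$, and set
\[
\tilde v:=\frac{\beta\,v}{v(X)},\qquad\tilde u:=\Big(\frac\beta{S\,v(X)}\Big)^{1/s}u .
\]
Then $\tilde v(X)=\beta$, and $\tilde u^s=S^{-1}(u^s/v)\,\tilde v$. In the set $\{\tilde v<1\}$ we therefore have $\tilde u\leq1$, and the upper limit of $\tilde u$ at $\pom$, from within that set, is at most $S^{-1/s}<\beta$. So $\tilde u$ and $\tilde v$ satisfy \eqref{keyhyp}. By \eqref{choice},
\[
u(X)^s/v(X)\leq S\vartheta^s/\beta\leq S/4 .
\]
Now \eqref{near} gives $S\leq S/2$, which is impossible.
\end{proof}

\begin{lemma}\label{LHolder}
Let $\Bb\in L^\infty_{loc}(\Omega)$, $x\in\pom$ and $0<r<R_0$. Let $0\leq u\leq1$ be a continuous subsolution in $\Omega\cap B(x,r)$, vanishing continuously on $\Delta(x,r)$. Then $u(X)\lesssim(|X-x|/r)^{\alpha'}$, where $\alpha'>0$ depends only on the allowable parameters.
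\end{lemma}

\begin{proof}
If $|X-x|<r/11$, the closure of $B(\hat x,8\delta(X))$ lies in $B(x,r)$. Lemma \ref{Lkey}(1), with $v=0$, gives $u(X)\leq1-\gamma$. Now iterate.
\end{proof}

We return to a general drift $\Bb$, as in the statements of the theorems.

\smallskip
\noindent{\bf Step 1}: \emph{truncation}. Fix $x_*\in\pom$. For positive integers $k$, set
\[
\Omega_k:=\Omega\cap B(x_*,k),\qquad\Bb^{(k)}:=\Bb\,1_{\{|\Bb|\leq k,\ \delta>1/k\}\cap B(x_*,k/2)},\qquad L_k:=L_0+\Bb^{(k)}\cdot\nabla .
\]
These drifts are bounded, and satisfy our hypotheses with the same constants as $\Bb$. They converge to $\Bb$ in $L^2_{loc}(\Omega)$.

Let $f\in C_c(\pom)$, and let $k$ be so large that $\supp f\subset B(x_*,k)$. By Lemma \ref{Lfat}(1), there is $u_k\in C(\overline{\Omega_k})$ with $L_ku_k=0$ in $\Omega_k$, equal to $f$ on $\partial\Omega_k\cap\pom$ and to $0$ on the rest of $\partial\Omega_k$. We extend it by zero to $\Omega$. By the maximum principle, $u_k$ is linear in $f$, and $|u_k|\leq\|f\|_\infty$.

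If $\Omega$ is not an exterior set, put $c_f:=0$. If it is, then $\Omega\supset\{|Y-x_*|>R_0\}$. In that case we take $k>2R_0$, let $\mathcal S:=\partial B(x_*,2R_0)$, and put $c_f:=\max_{\mathcal S}\PP(|f|^s)$. We claim that
\begin{equation}\label{ukbound}
|u_k|^s\leq\beta^{-s}\big(\PP(|f|^s)+c_f\big)\qquad\text{in }\Omega .
\end{equation}
For $\eta>0$, let $u:=(|u_k|-\eta)^+$ and $v:=\PP(|f|^s)+c_f+\eta$. The function $u$ vanishes near $\Omega\cap\partial\Omega_k$, so it is a continuous subsolution of $L_k$ in all of $\Omega$. The quotient $u^s/v$ is bounded, and has upper limit at most $1$ on $\pom$. In the exterior case, $v\leq2(c_f+\eta)$ on $\mathcal S$. Outside $\mathcal S$ we have $v\geq c_f+\eta$, and $u\leq\max_{\mathcal S}u$ by the maximum principle. Hence \eqref{near} holds. We apply Lemma \ref{Lcomp} to $L_k$ and let $\eta\to0$, to obtain \eqref{ukbound}.

Next, let $x\in\pom$ and $0<r<R_0$, and set $o_r:=\sup_{\Delta(x,r)}|f-f(x)|$. Lemma \ref{LHolder}, applied to a multiple of $(|u_k-f(x)|-o_r)^+$, shows that for all large $k$,
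\begin{equation}\label{modulus}
|u_k(X)-f(x)|\leq o_r+C\|f\|_\infty\big(|X-x|/r\big)^{\alpha'},\qquad X\in\Omega\cap B(x,r).
\end{equation}

\smallskip
\noindent{\bf Step 2}: \emph{continuous data}. The space $C_c(\pom)$ is separable in the uniform norm. By a diagonal argument, there is a single subsequence along which $u_k$ converges weak-$*$ in $L^\infty(\Omega)$, for every $f\in C_c(\pom)$. Call the limit $u_f$. It is linear in $f$, and $|u_f|\leq\|f\|_\infty$. By Lemma \ref{Llog}(1), $\nabla u_k$ is bounded in $L^2$ of each compact subset of $\Omega$, for large $k$. So it converges weakly there to $\nabla u_f$. Since $\Bb^{(k)}\to\Bb$ strongly in $L^2_{loc}$, we obtain $Lu_f=0$.

The bounds \eqref{ukbound} and \eqref{modulus} hold a.e.\ for $u_f$. The second shows that $u_f$ has essential limit $f(x)$ at each $x\in\pom$. The first is \eqref{ptwise} when $\Omega$ is not an exterior set. In the exterior case, $\mathcal S\subset\Gamma(z)$ for every $z\in\pom$, so $c_f\leq N_*\PP(|f|^s)(z)$. In all cases, then, $(N_*u_f)^s\lesssim N_*\PP(|f|^s)$. As $p=sp_0$, \eqref{Dp0} yields
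\begin{equation}\label{Nbound}
\|N_*u_f\|_{L^p(\ttm)}\lesssim\|f\|_{L^p(\ttm)} .
\end{equation}

\smallskip
\noindent{\bf Step 3}: \emph{$L^p$ data}. Let $f_j\in C_c(\pom)$ converge to $f$ in $L^p(\ttm)$. Since $B_X\subset\Gamma(z)$ for all $z\in\Delta(\hat x,2\delta(X))$, \eqref{Nbound} shows that $u_{f_j}$ converges in $L^\infty_{loc}(\Omega)$. By Lemma \ref{Llog}(1), it also converges in $W^{1,2}_{loc}(\Omega)$. The limit $u_f$ is a solution, and does not depend on the sequence $f_j$. It satisfies \eqref{Nbound}, by Fatou's lemma. The bound \eqref{ptwise} passes to the limit by \eqref{RH}, since $|f_j|^s\to|f|^s$ in $L^{p_0}(\ttm)$. Finally,
\[
\limsup_{r\to0}N_*^r\big(u_f-f(z)\big)(z)\leq N_*u_{f-f_j}(z)+|f(z)-f_j(z)|,
\]
and the right side tends to $0$ in $L^p(\ttm)$. Thus $u_f$ has non-tangential limit $f$, and $(D)_p$ is solvable.

\smallskip
\noindent{\bf Step 4}: \emph{uniqueness}. Suppose that $\Omega$ is not an exterior set, and that $\Bb\in L^\infty_{loc}(\Omega)$. Let $u$ be a solution with $N_*u\in L^p(\ttm)$ and non-tangential limit $0$. Then $|u|$ is a continuous subsolution. Set $g:=(N_*u)^s\in L^{p_0}(\ttm)$ and $g_r:=(N_*^ru)^s$. By dominated convergence, $g_r\to0$ in $L^{p_0}(\ttm)$ as $r\to0$.

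On $\Delta_Y$ we have $g\geq|u(Y)|^s$, and also $g_r\geq|u(Y)|^s$ if $\delta(Y)<r$. Hence, by \eqref{Bourgain},
\[
|u|^s\leq c_1^{-1}\PP g\ \text{ in }\Omega,\qquad|u|^s\leq c_1^{-1}\PP g_r\ \text{ in }\{\delta<r\}.
\]
For $\eta>0$, Lemma \ref{Lcomp} therefore applies to $|u|$ and $v:=c_1^{-1}(\PP g_r+\eta\,\PP g)+\eta$. It gives $|u|^s\leq\beta^{-s}v$. We let $\eta\to0$, and then $r\to0$ using \eqref{RH}, to conclude that $u=0$.

This completes the proof of Theorems \ref{Tmain} and \ref{Tsmall}. \hfill$\Box$

\section{A counter-example, and the proof of Theorem \ref{Tsharp}}\label{Ssharp}

The drift will trap the associated diffusion near a vertical line, and carry it down that line across many scales. (Drifts concentrated near a line also appear in the interior counter-examples of \cite{AD}.) Write points of $\reu$ as $(x,t)\in\re^n\times(0,\infty)$. For $T\geq100$, set
\[
D:=\big\{(x,t):\ t>T,\ |x|<2t^{3/4}\big\},\qquad\Bb(x,t):=6n\,\frac{(x,1)}{1+|x|^2}\,1_D(x,t).
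\]
Thus $|\Bb|=6n(1+|x|^2)^{-1/2}$ in $D$. In this section, implicit constants depend only on $n$ and $q$.

\begin{proof}[Proof of Theorem \ref{Tsharp}\,{\rm(1)} and {\rm(2)}]
Suppose that $B_X$ meets $D$, where $X=(x_0,t_0)$. Then $t_0>4T/5$ and $|x_0|\leq2t_0$, and $|x|<3t_0^{3/4}$ in $B_X\cap D$. For $q<n$,
\[
\big(t_0\Bb_q(X)\big)^q\lesssim t_0^{q-n}\int_{|x|<3t_0^{3/4}}|x|^{-q}\,dx\lesssim t_0^{-(n-q)/4}\lesssim T^{-(n-q)/4}.
\]
Since $t^{-1}1_{\{|x|\leq2t\}}\,dx\,dt$ is a Carleson measure, the supremum in \eqref{Cq} is $O(T^{-(n-q)/(2q)})$. If $n\geq3$, then also, for $r>T$,
\[
\int_0^r\!\!\int_{\re^n}|\Bb|^2\,t\,dx\,dt\lesssim\int_T^rt^{1+3(n-2)/4}\,dt\lesssim T^{-(n-2)/4}\,r^n,
\]
and the left side vanishes for $r\le T$. As $T$ is at our disposal, this proves (1).

In $B_X\cap D$ we have $t_0|\Bb|\geq t_0^{1/4}>2$. Hence
\[
\fint_{B_X}\Phi(t_0|\Bb|)\lesssim\frac1{\log t_0}\int_{|x|<3t_0^{3/4}}(1+|x|^2)^{-n/2}\,dx\lesssim1,
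\]
which is (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tsharp}\,{\rm(3)}]
Suppose that $u$ is such a solution. We first show that $u>0$. Let $w$ be the difference between $u$ and the Poisson integral of $f$. It is harmonic for $0<t<T$. The norms $\|w(\cdot,t)\|_{L^p}$ are bounded, and they tend to $0$ with $t$, by dominated convergence. Apply the reflection principle to the mollifications of $w$ in $x$, and pass to the limit. We find that the odd extension of $w$ is harmonic in the slab $|t|<T$. It belongs to $L^p$ of that slab, so by the mean value property it tends to $0$ as $|x|\to\infty$, uniformly for $|t|\leq1$. For $t\geq1$,
\[
|u(x,t)|^p\lesssim t^{-n}\int_{|z-x|<t}(N_*u)^p\,dz\longrightarrow0,\qquad\text{as }|x|+t\to\infty .
\]
Thus $u$ is continuous in the closed half-space, equals $f$ on the boundary, and vanishes at infinity. Since $\Bb$ is bounded, the maximum principle and Harnack's inequality give $u>0$ in $\reu$.

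Now consider, in $D$, the function
\[
v(x,t):=1+t^{-1/2}-|x|^2t^{-3/2}.
\]
Using $|x|^2<4t^{3/2}$ and $t\geq100$, we compute
\begin{align*}
-\Delta v&=2n\,t^{-3/2}-\tfrac34t^{-5/2}+\tfrac{15}4|x|^2t^{-7/2}\leq3n\,t^{-3/2},\\
(x,1)\cdot\nabla v&=-t^{-3/2}\big(2|x|^2+\tfrac12-\tfrac32|x|^2t^{-1}\big)\leq-\tfrac12(1+|x|^2)\,t^{-3/2}.
\end{align*}
Hence $Lv\leq0$ in $D$. The last component of $\Bb$ is non-negative, so $v-\eta t$ is also a subsolution in $D$, for $0<\eta<2/T$.

The function $v-\eta t$ is at most $2$ on the base $\overline D\cap\{t=T\}$. It is non-positive on the lateral boundary of $D$, and on $\overline D\cap\{t=2/\eta\}$. Let $2c>0$ be the minimum of $u$ on the base. By the maximum principle, $u\geq c\,(v-\eta t)$ in $D\cap\{t<2/\eta\}$. Letting $\eta\to0$, we obtain $u(0,t)\geq c$ for all $t>T$. Every cone $\Gamma(z)$ contains $(0,t)$ for large $t$. So $N_*u\geq c$ on all of $\re^n$, which contradicts $N_*u\in L^p$.
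\end{proof}

\begin{thebibliography}{BHLMP}

\bibitem[AH]{AH} M. Akman and S. Hofmann, \emph{The Dirichlet Problem for elliptic equations with singular drift terms in rough domains}, arXiv:2612.27323.

\bibitem[AD]{AD} D. Albritton and H. Dong, \emph{Regularity properties of passive scalars with rough divergence-free drifts}, arXiv:2107.12511.

\bibitem[BS]{BS} P. Bella and M. Sch\"affner, \emph{Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations}, Comm. Pure Appl. Math. {\bf 74} (2021), 453--477.

\bibitem[BL]{BL} B. Bennewitz and J. L. Lewis, \emph{On weak reverse H\"older inequalities for nondoubling harmonic measures}, Complex Var. Theory Appl. {\bf 49} (2004), 571--582.

\bibitem[BHLMP]{BHLMP} S. Bortz, S. Hofmann, J. L. Luna Garc\'ia, S. Mayboroda and B. Poggi, \emph{Critical perturbations for second order elliptic operators}, Parts I and II, arXiv:2003.02703 and arXiv:2302.02746.

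\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem[GW]{GW} M. Gr\"uter and K.-O. Widman, \emph{The Green function for uniformly elliptic equations}, Manuscripta Math. {\bf 37} (1982), 303--342.

\bibitem[HKM]{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.

\bibitem[H]{H} S. Hofmann, \emph{The Dirichlet Problem for elliptic equations with singular drift terms}, arXiv:2502.03665.

\bibitem[HL]{HL} S. Hofmann and J. L. Lewis, \emph{The Dirichlet problem for parabolic operators with singular drift terms}, Mem. Amer. Math. Soc. {\bf 151} (2001), no. 719.

\bibitem[IKR]{IKR} M. Ignatova, I. Kukavica and L. Ryzhik, \emph{The Harnack inequality for second-order elliptic equations with divergence-free drifts}, Commun. Math. Sci. {\bf 12} (2014), 681--694.

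\bibitem[KP]{KP} C. Kenig and J. Pipher, \emph{The Dirichlet problem for elliptic equations with drift terms}, Publ. Mat. {\bf 45} (2001), 199--217.

\bibitem[MP]{MP} S. Mayboroda and A. Pacati, \emph{Elliptic theory and dimension drop for operators with divergence-free form-bounded drifts in one-sided chord-arc domains}, arXiv:2610.19983.

\bibitem[NU]{NU} A. I. Nazarov and N. N. Ural'tseva, \emph{The Harnack inequality and related properties for solutions to elliptic and parabolic equations with divergence-free lower-order coefficients}, arXiv:1011.1888.

\bibitem[S]{S} M. V. Safonov, \emph{Non-divergence elliptic equations of second order with unbounded drift}, Amer. Math. Soc. Transl. Ser. 2 {\bf 229} (2010), 211--232.

\end{thebibliography}

\end{document}
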